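\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\overline{\mathfrak{a}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

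\keywords{Nonlocal Robin boundary conditions, rough domains, exponential attractor, fractal dimension, essential spectrum, Maz'ya's inequality}

\begin{document}

\title[Attractors on rough domains]{Sharp existence criteria and dimension estimates for attractors of reaction-diffusion equations with nonlocal boundary conditions on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a semilinear reaction-diffusion equation with nonlocal Robin boundary conditions on an arbitrary bounded domain. Gal and Warma constructed exponential attractors for it when a Sobolev inequality is available. We replace this hypothesis by a necessary and sufficient one: exponential attractors exist, in $L^2$ or in $L^\infty$, for all dissipative nonlinearities with $f'\ge-\lambda$ if and only if $\lambda$ is less than the corresponding essential spectral bound of the diffusion. For the surface measure we then find how fast the dimension can grow with $\lambda$. In the plane it has the classical order on every bounded domain. In higher dimensions it can be larger by a power of $\lambda$, and an integral test, which depends on the order of the boundary diffusion, decides exactly which growth rates can be reached.
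\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two basic questions about a dissipative parabolic equation are whether its long-time dynamics is governed by finitely many parameters, and how many are needed. For a scalar reaction-diffusion equation in a smooth bounded domain $\Omega\subset\R^N$ both have classical answers. If the nonlinearity satisfies $f'\ge-\lambda$, the fractal dimension of the global attractor is at most of order $|\Omega|\lambda^{N/2}$, and this order is attained \cite{BV,T}. The usual proofs use Sobolev embeddings and Weyl's law, and both can fail when the boundary is rough.

The goal of this paper is to answer the two questions, on an arbitrary bounded domain $\Omega\subset\R^N$, $N\ge2$, for the problem
\begin{align}
\partial_tu-\Delta u+f(u)&=0&&\text{in }\Omega\times(0,\infty),\label{eq}\\
\partial_\nu u\,d\sigma+(u+\Theta_\mu(u))\,d\mu&=0&&\text{on }\partial\Omega\times(0,\infty),\label{bc}\\
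u(0)&=u_0&&\text{in }\Omega.\label{ic}
\end{align}
Here $\sigma=\cH^{N-1}|_{\partial\Omega}$, $\mu$ is a regular Borel measure on $\partial\Omega$, and, for a fixed $s\in(0,1)$,
\[
\langle\Theta_\mu(u),v\rangle=\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N-1+2s}}\,d\mu_x\,d\mu_y .
\]
The boundary condition is understood through a quadratic form (Section \ref{operator}). We write $A$ for the resulting realization of $-\Delta$ in $L^2(\Omega)$.

The linear theory of Robin problems on arbitrary domains was developed in \cite{D,AW,W}, starting from an inequality of Maz'ya \cite{M}. Problem \eqref{eq}--\eqref{ic} was studied by Gal and Warma \cite{GW}. Their main results are Theorems 4.7 and 4.11 (we use the numbering of the arXiv version), of which their Theorems (A) and (B) are special cases. These give exponential attractors for the phase spaces $L^2(\Omega)$ and $L^\infty(\Omega)$ under a capacity condition (H$_\mu$), provided that the energy space $V$ satisfies
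\begin{equation}\label{sob}
V\hookrightarrow L^{2+\eps}(\Omega)\quad\text{for some }\eps>0 .
\end{equation}
This proviso is made in \cite[Theorem 2.15]{GW}, on which the proofs rest. It holds if $\mu=\sigma$ or if $\Omega$ is a $W^{1,2}$-extension domain. The dimension is shown there to be finite, but it is not estimated.

Attractors have since been constructed for rough dynamic interfaces \cite{GW2} and for Neumann problems on Jones domains \cite{P}, again with the help of Sobolev inequalities. On smooth domains, explicit dimension bounds are known for Wentzell conditions \cite{G} and for nonsmooth nonlinearities \cite{PPZ}. On the spectral side, Robin Laplacians on Lipschitz sets obey Weyl's law \cite{FL}, while the Neumann Laplacian of a rough bounded domain may violate it \cite{NS} or have essential spectrum \cite{HSS}. We know of no earlier sharp eigenvalue or dimension estimate for \eqref{bc} on arbitrary domains.

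Our only standing assumption is that $\ker A=\{0\}$. It follows from (H$_\mu$), and it always holds for $\mu=\sigma$. Let $\lambda_1\le\lambda_2\le\cdots$ be the min-max values of $A$, and put
\[
\cN(\lambda)=\#\{n:\lambda_n<\lambda\},\qquad \Lambda_q=-\log r_{\rm ess}\big(e^{-A};L^q(\Omega)\big)\in[0,\infty],\quad q\in\{2,\infty\},
\]
where $r_{\rm ess}$ is the essential spectral radius. Thus $\Lambda_2=\lim\lambda_n$, and $\Lambda_2=\infty$ means that $V\hookrightarrow L^2(\Omega)$ is compact. The nonlinearity $f\in C^1(\R)$ will satisfy one of the conditions
\[
({\rm D}_2)\quad f(y)y\ge0\ \text{ for large }|y|,\qquad\qquad({\rm D}_\infty)\quad\liminf_{|y|\to\infty}\frac{f(y)}{y}>-\lambda_1 .
\]
The first is weaker than hypothesis (H2) of \cite{GW}, and the second is their (H1) with the Poincar\'e constant $\lambda_1$. The model case is $f_\lambda(y)=y^3-\lambda y$, whose global attractor we call $\cG_\lambda$.

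\begin{theorem*}[A]
Let $q\in\{2,\infty\}$ and $\lambda>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\lambda<\Lambda_q$.
\item[(ii)] Problem \eqref{eq}--\eqref{ic} has an exponential attractor $\cE$ in $L^q(\Omega)$ for every $f\in C^1(\R)$ satisfying $({\rm D}_q)$ and $f'\ge-\lambda$.
\item[(iii)] It has an exponential attractor in $L^q(\Omega)$ for $f=f_\lambda$.
\end{enumerate}
If $\Lambda_q=\infty$, then $\cE$ can be chosen so that, in $L^q(\Omega)$,
\begin{equation}\label{twosided}
\dim_F\cE\le\mathcal D(\lambda):=2\cN(2\lambda)+2,\qquad\text{while}\qquad\dim_F\cG_\lambda\ge\cN(\lambda)-1 .
\end{equation}
If $\Lambda_\infty=\infty$, an exponential attractor in $L^\infty(\Omega)$ exists for every $f\in C^1(\R)$ satisfying $({\rm D}_\infty)$.
\end{theorem*}

Condition \eqref{sob} implies $\Lambda_2=\Lambda_\infty=\infty$, so the existence theorems of \cite{GW} are included (see also Remark \ref{recover}). The case $q=2$ also covers every bounded domain with continuous boundary, however sharp its cusps, because $W^{1,2}(\Omega)\hookrightarrow L^2(\Omega)$ is then compact \cite[Chapter V]{EE}.

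Our second theorem determines the size of \eqref{twosided} for the surface measure. For $\lambda\ge1$ let
\[
\Psi(\lambda)=\begin{cases}\lambda^{N-1},&0<s<1/2,\\ \lambda^{N-1}/\log(1+\lambda),&s=1/2,\\ \lambda^{N(N-1)/(N-1+2s)},&1/2<s<1.\end{cases}
\]

\begin{theorem*}[B]
Let $\mu=\sigma$. Then $\Lambda_2=\Lambda_\infty=\infty$ on every bounded domain $\Omega$, and the following hold.
\begin{enumerate}
\item[(a)] If $N=2$, then $\mathcal D(\lambda)\le C(s,\diam\Omega)(1+\lambda)$. Moreover, with absolute constants $c,C>0$,
\[
c|\Omega|\lambda\le\dim_F\cG_\lambda\le\mathcal D(\lambda)\le C|\Omega|\lambda\quad\text{for all large }\lambda .
\]
\item[(b)] If $N\ge3$, then
\[
\int_1^\infty\frac{\mathcal D(\lambda)}{\Psi(\lambda)}\,\frac{d\lambda}{\lambda}\le C(N,s,\diam\Omega).
\]
In particular, $\mathcal D(\lambda)\le C(N,s,\diam\Omega)\Psi(\lambda)$ for $\lambda\ge1$, and $\mathcal D(\lambda)=o(\Psi(\lambda))$ as $\lambda\to\infty$.
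\item[(c)] Let $N\ge3$ and let $\Phi:[1,\infty)\to[0,\infty)$ be nondecreasing. There is a bounded domain on which $\dim_F\cG_\lambda\ge\Phi(\lambda)$ for all large $\lambda$ if and only if
\begin{equation}\label{test}
\int_1^\infty\frac{\Phi(\lambda)}{\Psi(\lambda)}\,\frac{d\lambda}{\lambda}<\infty .
\end{equation}
The domain can be chosen to satisfy $\sigma(\partial\Omega)<\infty$ and {\rm(H$_\mu$)}.
\end{enumerate}
\end{theorem*}

For instance, in $\R^3$ the optimal exponent is $\min\{2,3/(1+s)\}$, against $3/2$ for smooth domains. The ultracontractive estimate used in \cite{GW} gives only $\cN(\lambda)=O(\lambda^N)$. The measures $\mu=\cH^d|_{\partial\Omega}$ with $d\neq N-1$ are treated in Corollary \ref{hausdorff}: the extension property assumed in Theorems (A) and (B) of \cite{GW} is unnecessary if $d<N-1$, and cannot be dropped if $d>N-1$.

The existence part of Theorem (A) follows the covering construction of exponential attractors \cite{EFNT,DN} and uses the volume contraction method \cite{T}. Since the semigroup need not be differentiable or smoothing, we linearize it only up to an error controlled by $\Lambda_2$. The use of oddness to bound the dimension from below goes back at least to \cite{ZN}.

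For Theorem (B) we cut the domain into pieces which satisfy a uniform relative isoperimetric inequality. This is in the spirit of the decompositions in \cite{ACMM,F} and of expander decompositions of graphs. Oscillation inside the pieces produces only the classical number of eigenvalues. The means over the pieces satisfy an $\ell^p$ refinement of Maz'ya's inequality with $p<2$, which the theorem of Bennett and Carl \cite{B,C} turns into an eigenvalue estimate. Finally, after finitely many linear constraints, the nonlocal term acts as a large local Robin coefficient.

Section \ref{prelim} contains the partition lemma and the linear theory, and Section \ref{wp} the estimates for solutions. Theorem (A) is proved in Section \ref{attr} and Theorem (B) in Section \ref{dimension}. Section \ref{summary} gives concluding remarks, and a covering lemma is proved in the Appendix.

\section{Preliminaries}\label{prelim}

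We write $\|\cdot\|_q$ for the norm of $L^q=L^q(\Omega)$, $B_R^\infty$ for the closed ball of radius $R$ about $0$ in $L^\infty$, and $\theta=(N-1)/N$.

\subsection{Sets of finite perimeter}
For measurable $E\subset\R^N$, let $E^{(1)}$ be the set of points at which $E$ has density one, and $\partial^eE$ the set of points at which it has neither density zero nor density one. By Federer's criterion, $E$ has finite perimeter $P(E)$ if and only if $\cH^{N-1}(\partial^eE)<\infty$, and then $P(E;\cdot)=\cH^{N-1}|_{\partial^eE}$ \cite[Chapter 5]{EG}. Bounded sets satisfy $P(E)\ge\iota|E|^\theta$ with $\iota=\iota(N)>0$. For two sets of finite perimeter, the formulas in \cite[Theorem 16.3]{Ma} add up to
\begin{equation}\label{cut}
P(G\cap E)+P(G\setminus E)=P(G)+2P(E;G^{(1)}).
\end{equation}

\begin{lemma}\label{partition}
Every bounded set $G$ of finite perimeter has, up to null sets, an at most countable partition $(G_i)$ such that, for every set $E$ of finite perimeter and with $C=C(N)$,
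\begin{align}
\min\{|G_i\cap E|,|G_i\setminus E|\}^\theta&\le CP(E;G_i^{(1)})\quad\text{for all }i,\label{relative}\\
\sum_i|G_i\cap E|^\theta&\le CP(E)\quad\text{if }E\subset G.\label{packing}
\end{align}
\end{lemma}

\begin{proof}
Let $F(E)=P(E)-\frac\iota2|E|^\theta\ge\frac12P(E)$. We minimize $\sum_iF(G_i)$ over all countable partitions of $G$, ordered by decreasing measure. Along a minimizing sequence, $\sum_iP(G_i)$ and $\sum_i|G_i|^\theta$ are bounded, and
\[
\sum_{i>n}|G_i|\le(|G|/n)^{1/N}\sum_i|G_i|^\theta .
\]
By compactness in $BV$, a subsequence converges piece by piece in $L^1$, and the last estimate shows that the limit is a partition of $G$. It is a minimizer by lower semicontinuity and Fatou's lemma.

Split $G_i$ into $G_i\cap E$ and $G_i\setminus E$, of measures $x$ and $y$. Minimality and \eqref{cut} give
\[
2P(E;G_i^{(1)})\ge\tfrac\iota2\big(x^\theta+y^\theta-(x+y)^\theta\big)\ge\tfrac\iota2(2-2^\theta)\min\{x,y\}^\theta,
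\]
which is \eqref{relative}. If $E\subset G$, we compare with the partition formed by $E$ and the sets $G_i\setminus E$. Since $t\mapsto t^\theta$ is subadditive,
\[
\sum_i\big(P(G_i)-P(G_i\setminus E)\big)\le P(E)+\frac\iota2\sum_i|G_i\cap E|^\theta .
\]
The sets $G_i^{(1)}$ are disjoint, so \eqref{cut} yields
\[
\iota\sum_i|G_i\cap E|^\theta\le\sum_iP(G_i\cap E)\le3P(E)+\frac\iota2\sum_i|G_i\cap E|^\theta .
\]
The last sum is finite, and \eqref{packing} follows.
\end{proof}

\subsection{The nonlocal Robin Laplacian}\label{operator}
Let $\Gamma$ be either $\partial\Omega$ or the relatively open set of points near which $\mu$ is finite. Both choices occur in \cite{GW}. They agree if $\mu$ is finite, and our results hold for either. Let $W$ be the space of all $u\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ for which
\[
\fa(u)=\int_\Omega|\nabla u|^2dx+\int_{\partial\Omega}u^2d\mu+\int_\Gamma\int_\Gamma\frac{|u(x)-u(y)|^2}{|x-y|^{N-1+2s}}\,d\mu_x\,d\mu_y
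\]
is finite. Its elements vanish on $\partial\Omega\setminus\Gamma$, and $W$ is stable under composition with locally Lipschitz functions vanishing at $0$. To avoid assuming closability, we use the relaxed form
\[
\fb(u)=\inf\big\{\liminf\fa(u_n):u_n\in W,\ u_n\to u\text{ in }L^2\big\},\qquad V=\{\fb<\infty\}\subset W^{1,2}(\Omega).
\]
It is a closed quadratic form. More precisely, $V$ is isometric to the orthogonal complement, in the completion of $W$ for the norm $(\fa+\|\cdot\|_2^2)^{1/2}$, of the kernel of the natural map into $L^2$ \cite{S,AE}. Hence any finite family in $V$ can be approximated by families in $W$ with convergence of the Gram matrices of both the energy and the $L^2$ product. In particular, the min-max values of $\fb$ on $V$ are those of $\fa$ on $W$.

We let $A$ be the operator of $\fb$ and put $P_t=e^{-tA}$. Normal contractions do not increase $\fa$, hence they do not increase $\fb$. So $\fb$ is a Dirichlet form, and $P_t$ is positive and contractive on $L^\infty$.

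Condition (H$_\mu$) of \cite{GW} amounts to closability of $\fa$, together with a nontriviality condition which excludes constants from $\ker A$ \cite[Theorems 2.13 and 2.15]{GW}. Under it, $\fb$ is the closure of $\fa$ and $A$ is the operator of \cite{GW}.

We record three facts. First, by Rellich's theorem inside $\Omega$ and $|\Omega|<\infty$,
\begin{equation}\label{rellich}
\text{sets bounded in both $V$ and $L^\infty$ are precompact in $L^2$.}
\end{equation}
Second, \eqref{sob} implies that $P_t$ maps $L^2$ into $L^\infty$ for $t>0$ \cite[Section 2.4]{Da}. Third, Maz'ya's inequality \cite[Section 3.6]{M} states that
\[
\|z\|_{1/\theta}\le C(N)\big(\|\nabla z\|_1+\|z\|_{L^1(\sigma)}\big),\qquad z\in W^{1,1}(\Omega)\cap C(\overline\Omega).
\]
Taking $z=u^2$, we see that if $\int u^2d\sigma\le\fa(u)$ on $W$, then \eqref{sob} holds and
\begin{equation}\label{first}
\lambda_1\ge c(N,\diam\Omega)>0 .
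\end{equation}

\subsection{The essential spectral bound in $L^\infty$}
For bounded $K\subset L^\infty$, let $\chi(K)$ be the infimum of the $r$ such that finitely many balls of radius $r$ cover $K$. We have
\begin{equation}\label{chi}
\limsup_j\|w_j\|_\infty\le2\chi(K)\quad\text{if }w_j\in K\text{ and }\|w_j\|_2\to0 .
\end{equation}
Indeed, a closed ball containing infinitely many $w_j$ contains $0$. We use the following measure of non-uniform integrability (compare \cite{Wu}):
\[
a(t)=\lim_{\delta\to0}\ \sup_{|E|\le\delta}\|P_t1_E\|_\infty .
\]

\begin{lemma}\label{ess}
\begin{enumerate}
\item[(a)] For every $a>a(t)$ there is $C$ such that $\|P_tw\|_\infty\le a\|w\|_\infty+C\|w\|_2$ for all $w\in L^\infty$.
\item[(b)] We have $-t^{-1}\log a(t)\to\Lambda_\infty$ as $t\to\infty$, and $a(t)\ge e^{-\Lambda_\infty t}$ for all $t>0$.
\item[(c)] $\Lambda_\infty\le\Lambda_2$. If some $P_t$ maps $L^2$ into $L^\infty$, then $\Lambda_\infty=\infty$.
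\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\|w\|_\infty=1$. If $\|w\|_2$ is small, use $|w|\le\eps+1_{\{|w|>\eps\}}$ and Chebyshev's inequality. Otherwise use $\|P_tw\|_\infty\le1$.

(b) By \eqref{chi}, $a(t)\le2\chi(P_tB_1^\infty)$. By \eqref{rellich}, the set $P_1B_1^\infty\subset B_1^\infty$ contains arbitrarily fine finite $L^2$-nets, so (a) gives $\chi(P_{t+1}B_1^\infty)\le2a(t)$. The limit now follows from the monotonicity of $a$ and Nussbaum's formula $r_{\rm ess}(P_1)=\lim\chi(P_nB_1^\infty)^{1/n}$ \cite{N}. Applying (a) to $w=P_\tau1_E$ gives $a(t+\tau)\le a(t)a(\tau)$, whence the lower bound.

(c) Let $K\subset\Omega$ be compact and $E=\Omega\setminus K$. The operators $1_KP_t$ and $P_t1_K$ are compact on $L^2$. By symmetry and interpolation, $1_EP_t1_E$ has norm at most $\|P_t1_E\|_\infty$ on $L^2$. Letting $|E|\to0$ gives $e^{-\Lambda_2t}\le a(t)$. Finally, $a(t)=0$ if $P_t$ maps $L^2$ into $L^\infty$.
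\end{proof}

Since $\ker A=\{0\}$, it follows that $\lambda_1>0$ whenever $\Lambda_2$ or $\Lambda_\infty$ is positive.

\section{Well-posedness and regularity}\label{wp}

\subsection{Linear equations}
Let $c=c(t,x)$ be measurable and bounded on bounded time intervals. We denote by $U_c(t)$ the solution operator of $w'+Aw+cw=0$ from time $0$ to time $t$. If $c_-(t)\le c(t,x)\le c_+(t)$, then
\begin{equation}\label{compare}
e^{-\int_0^tc_+}P_tw\le U_c(t)w\le e^{-\int_0^tc_-}P_tw\qquad(w\ge0).
\end{equation}
To see this, subtract a constant so that all three coefficients are nonpositive, and compare the Dyson series term by term. The same series shows that $U_c(t)^*=U_{\check c}(t)$ with $\check c(\tau)=c(t-\tau)$.

The next lemma takes the place of the $L^2$-$L^\infty$ smoothing used in \cite{GW}.

\begin{lemma}\label{transfer}
Let $0\le\gamma<\Lambda_\infty$. There is $C$ such that, whenever $c\ge-\lambda$ and $w(t)=U_c(t)w(0)$,
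\[
\|w(t)\|_\infty\le Ce^{-(\gamma-\lambda)t}\Big(\|w(0)\|_\infty+\sup_{0\le\tau\le t}e^{(\gamma-\lambda)\tau}\|w(\tau)\|_2\Big).
\]
\end{lemma}

\begin{proof}
Choose $t_0$ with $a(t_0)<\frac12e^{-\gamma t_0}$, and let $y(t)=e^{(\gamma-\lambda)t}\|w(t)\|_\infty$. By \eqref{compare}, $|w(t+\tau)|\le e^{\lambda\tau}P_\tau|w(t)|$. Hence $y(t+\tau)\le e^{\gamma\tau}y(t)$ and, by Lemma \ref{ess}(a),
\[
y(t+t_0)\le\tfrac12y(t)+Ce^{(\gamma-\lambda)t}\|w(t)\|_2 .
\]
Iteration proves the claim.
\end{proof}

\subsection{The nonlinear semigroup}
Let $f\in C^1(\R)$ satisfy $\liminf_{|y|\to\infty}f(y)/y>-\lambda_*$ for some $\lambda_*\ge0$. For $u_0\in L^\infty$, the contraction principle gives a unique local solution of
\[
u(t)=P_tu_0-\int_0^tP_{t-\tau}f(u(\tau))\,d\tau
\]
which is bounded and is continuous with values in $L^2$. We can write $f(u)=cu+g$ with $c\ge-\lambda_*$ and $|g|\le C_f$. Then \eqref{compare} gives
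\begin{equation}\label{apriori}
|u(t)|\le e^{\lambda_*t}P_t|u_0|+C_f\int_0^te^{\lambda_*\tau}P_\tau1\,d\tau ,
\end{equation}
so the solution $u(t)=S(t)u_0$ is global. The difference of two solutions $u,v$ is
\begin{equation}\label{difference}
u(t)-v(t)=U_c(t)(u_0-v_0),\qquad c=\int_0^1f'(v+\xi(u-v))\,d\xi .
\end{equation}
If $f'\ge-\lambda$, it follows that $S(t)$ is $e^{\lambda t}$-Lipschitz in $L^2$ and in $L^\infty$, and it extends by continuity to $L^2$. Under the hypotheses of \cite{GW} this extension is their semigroup of weak solutions, which is built by the same approximation.

\begin{proposition}\label{dissipative}
\begin{enumerate}
\item[(a)] If $f(y)y\ge0$ for $|y|\ge M$, then
\[
\dist_{L^2}(S(t)u_0,B_M^\infty)\le e^{-\lambda_1t}\dist_{L^2}(u_0,B_M^\infty).
\]
\item[(b)] If $\Lambda_\infty>0$ and $\liminf f(y)/y>-\min\{\lambda_1,\Lambda_\infty\}$, then $\|S(t)u_0\|_\infty\le Ce^{-\eps t}\|u_0\|_\infty+C$ for some $\eps>0$.
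\item[(c)] If a solution stays in $B_R^\infty$, then for $t\ge1$ and $0<\tau\le1$,
\[
\fb(u(t))+\|Au(t)\|_2\le C_R,\qquad\|u(t+\tau)-u(t)\|_2\le C_R\tau .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Test the equation with $z=(u-M)_+$ and use $\fb(u,z)\ge\fb(z)\ge\lambda_1\|z\|_2^2$, which holds for Dirichlet forms. Argue likewise for $-u$.

(b) Choose $0\le\lambda_*<\gamma<\min\{\lambda_1,\Lambda_\infty\}$ with $\lambda_*$ as above. Lemma \ref{transfer} with $c=0$ gives $\|P_t1\|_\infty\le Ce^{-\gamma t}$. Insert this in \eqref{apriori}.

(c) Duhamel's formula on $[t-\frac12,t]$ and $\|A^{1/2}P_\tau\|\le\tau^{-1/2}$ bound $\fb(u(t))$ for $t\ge\frac12$. The energy identity $\|u'\|_2^2+\frac12\frac d{dt}\fb(u)=-(f(u),u')$ then bounds $\int_{t-1/2}^{t+1}\|u'\|_2^2$ for $t\ge1$. For $w=u(\cdot+\tau)-u$, \eqref{difference} gives
\[
\|w(t)\|_2^2\le C\int_{t-1/2}^t\|w\|_2^2\le C\tau^2\int_{t-1/2}^{t+1}\|u'\|_2^2\le C\tau^2 .
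\]
The equation now bounds $\|Au(t)\|_2$ for almost every $t\ge1$, and hence for every $t\ge1$ because $A$ is closed.
\end{proof}

\section{Finite dimensional attractors}\label{attr}

\begin{definition}
An \emph{exponential attractor} in $L^q$ is a compact set $\cE\subset L^q$ of finite fractal (upper box-counting) dimension $\dim_F\cE$ such that $S(t)\cE\subset\cE$ for $t\ge0$ and, for some $\beta>0$ and every bounded $B\subset L^q$,
\[
\sup_{u_0\in B}\dist_{L^q}(S(t)u_0,\cE)\le C_Be^{-\beta t},\qquad t\ge0.
\]
\end{definition}

Each $S(t)$ is continuous, so such a set contains a global attractor, that is, a compact invariant set attracting all bounded sets.

\subsection{Construction of exponential attractors}

\begin{theorem}\label{exist}
Let $q\in\{2,\infty\}$, and let $f$ satisfy $({\rm D}_q)$ and $f'\ge-\lambda$, where $0<\lambda<\lambda+\beta<\Lambda_q$. Then there is an exponential attractor $\cE$ in $L^q$, bounded in $L^\infty\cap D(A)$. If $q=2$ or $\Lambda_\infty=\infty$, then for every $\eps>0$ it can be chosen so that
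\begin{equation}\label{trace}
\dim_F\cE\le1+\eps+\frac\Sigma\beta,\qquad\Sigma:=\sum_j(\lambda+\beta-\lambda_j)_+ .
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{dissipative}, some ball $B_R^\infty$ is positively invariant and exponentially attracting if $q=2$, and absorbing if $q=\infty$. Let $\BB$ be the $L^2$-closure of $\bigcup_{t\ge1}S(t)B_R^\infty$. It is positively invariant, bounded in $L^\infty\cap V$, and compact in $L^2$ by \eqref{rellich}. Fix a large $T\ge1$ and put $\rho=e^{-\beta T}$. Constants may depend on $T$.

\emph{Step 1} (Approximate linearization). Let $u_*\in\BB$, $c_*=f'(S(\cdot)u_*)$ and $L=U_{c_*}(T)$. We claim that
\begin{equation}\label{linear}
\|S(T)u-S(T)v-L(u-v)\|_2\le3\rho\|u-v\|_2
\end{equation}
for all $u,v$ in an $L^2$-neighborhood of $u_*$ in $\BB$. By \eqref{difference}, it suffices to prove that $\limsup\|U_{c_n}(T)-L\|\le2\rho$ whenever the $c_n\ge-\lambda$ are uniformly bounded and converge to $c_*$ in measure on $(0,T)\times\Omega$.

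By Duhamel's formula and dominated convergence, $U_{c_n}(t)\to U_{c_*}(t)$ strongly, and the same holds for the adjoints. Let $\|w_n\|_2\le1$. We may assume that $w_n\rightharpoonup w$, so that $z_n=w_n-w$ satisfies $\limsup\|z_n\|_2\le1$. The spectral projection $\Pi$ of $A$ for $[0,\lambda+\beta]$ has finite rank, and $y_n(t)=U_{c_n}(t)z_n$ satisfies
\[
\frac12\frac d{dt}\|y_n\|_2^2+\beta\|y_n\|_2^2\le(\lambda+\beta)\|\Pi y_n\|_2^2 .
\]
Convergence of the adjoints gives $y_n(t)\rightharpoonup0$, so the right side tends to zero boundedly. Hence $\limsup\|U_{c_n}(T)z_n\|_2\le\rho$, and likewise $\limsup\|Lz_n\|_2\le\rho$. Since $U_{c_n}(T)w\to Lw$, the claim follows.

\emph{Step 2} (Covering). Let $\alpha_1\ge\alpha_2\ge\cdots$ be the max-min values of $(L^*L)^{1/2}$. Liouville's formula for $n$-dimensional volumes \cite[Chapter V]{T} and $c_*\ge-\lambda$ give
\[
\prod_{j\le n}\frac{\alpha_j}\rho\le\exp\Big(T\sum_{j\le n}(\lambda+\beta-\lambda_j)\Big).
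\]
The right side never exceeds $e^{\Sigma T}$, and it is less than $1$ for some $n=n_0$ independent of $T$ and $u_*$. So only $n<n_0$ of the $\alpha_j$ exceed $\rho$. The image of the unit ball under $L$ lies within distance $\rho$ of the $n$-dimensional ellipsoid with these semi-axes. By comparison of volumes, this image is covered by at most $3^{n_0}e^{\Sigma T}$ balls of radius $2\rho$.

Let $\delta_0$ be a Lebesgue number for the cover of $\BB$ by the neighborhoods of Step 1. By \eqref{linear}, each subset of $\BB$ of diameter $\delta\le\delta_0$ splits into at most $3^{n_0}e^{\Sigma T}$ parts whose images under $S(T)$ have diameter at most $7\rho\delta$. Put
\[
\beta'=\beta-T^{-1}\log7>0,\qquad\Sigma'=\Sigma+T^{-1}n_0\log3 .
\]
Induction gives nested partitions $\cP_k$ of $\BB$ such that
\begin{equation}\label{cells}
\#\cP_k\le Ce^{\Sigma'kT},\qquad\diam_{L^2}S(t)P\le Ce^{-\beta't}\quad\text{for }P\in\cP_k,\ t\le(k+1)T .
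\end{equation}
If $q=\infty$, fix $\gamma\in(\lambda+\beta,\Lambda_\infty)$, with $\gamma\ge3\lambda+2\beta$ when $\Lambda_\infty=\infty$. By Lemma \ref{transfer}, the diameter estimate then holds in $L^\infty$ as well.

\emph{Step 3} (The attractor). For $k\ge1$ and $P\in\cP_k$, choose $u_P\in P$ and regularize it:
\[
v_P=(I+h_kA)^{-1}u_P,\qquad h_k=e^{-2(\lambda+\beta)kT}.
\]
Then $\|v_P\|_\infty\le\|u_P\|_\infty$, $\|Av_P\|_\infty\le C/h_k$ and $\|v_P-u_P\|_2\le Ch_k^{1/2}$. By \eqref{cells}, and by Lemma \ref{transfer} if $q=\infty$,
\begin{equation}\label{shadow}
\|S(t)u-S(t)v_P\|_q\le Ce^{-\beta't}\quad\text{for }u\in P,\ t\le(k+1)T .
\end{equation}
Let $\cE$ be the $L^q$-closure of
\[
\{S(t)v_P:k\ge1,\ P\in\cP_k,\ t\ge kT\}.
\]
This set is positively invariant, and it is bounded in $L^\infty\cap D(A)$ by Proposition \ref{dissipative}. By \eqref{shadow} it attracts $\BB$, and hence $B_R^\infty$, at rate $\beta'$. For $q=\infty$ this is the required attraction. For $q=2$ and $u_0$ in a bounded set, Proposition \ref{dissipative}(a) gives
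\[
\dist_{L^2}(S(t+\tau)u_0,\cE)\le Ce^{\lambda\tau-\lambda_1t}+Ce^{-\beta'\tau},
\]
and we take $\tau=\lambda_1t/(2\lambda)$.

\emph{Step 4} (The dimension). Put $\kappa=0$ if $q=2$ and $\kappa=(3\lambda+2\beta-\gamma)_+$ if $q=\infty$. We claim that for $P\in\cP_k$ the curve $t\mapsto S(t)v_P$, $t\ge kT$, is Lipschitz in $L^q$ with constant $Ce^{\kappa kT}$. For $q=2$ this is Proposition \ref{dissipative}(c). For $q=\infty$, let $w(t)=S(t+\tau)v_P-S(t)v_P$ with $0<\tau\le1$. Duhamel's formula gives $\|w(1)\|_\infty\le C\|w(0)\|_\infty\le C\tau/h_k$, and we know that $\|w(t)\|_2\le C\tau$ for $t\ge1$. Lemma \ref{transfer}, started at time $1$, yields
\[
\|w(t)\|_\infty\le C\tau\big(1+e^{-(\gamma-\lambda)t}h_k^{-1}\big)\le C\tau e^{\kappa kT},\qquad t\ge kT .
\]

There is $t_1$ such that $S(t_1)v_P\in\BB$ for all $P$. Fix $m\ge1$ and let $\delta=e^{-\beta'mT}$. The points $S(t)v_P$ with $t\ge mT+t_1$ lie in $S(mT)\BB$, which is covered by $\#\cP_m$ balls of radius $C\delta$. The remaining points lie on at most $Cme^{\Sigma'mT}$ curves, each of length at most $Cme^{\kappa mT}$. Therefore $\cE$ is covered by $Cm^2e^{(\Sigma'+\kappa)mT}\delta^{-1}$ balls of radius $C\delta$. So $\cE$ is compact, and
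\[
\dim_F\cE\le1+(\Sigma'+\kappa)/\beta' .
\]
When $\kappa=0$, this gives \eqref{trace} for large $T$.
\end{proof}

\begin{remark}\label{recover}
(a) Let $q=\infty$ and $\Lambda_\infty=\infty$. Then Proposition \ref{dissipative}(b) needs only $({\rm D}_\infty)$, and all solutions used in Steps 1--4 take values in a fixed compact interval. The proof therefore applies to every $f$ satisfying $({\rm D}_\infty)$, with any $\lambda>0$ such that $f'\ge-\lambda$ on that interval.

(b) Suppose that $P_{t_0}$ maps $L^2$ into $L^\infty$, as it does under \eqref{sob}, and that $f$ satisfies $({\rm D}_2)$ and $f'\ge-\lambda$. Then $({\rm D}_\infty)$ holds, and $|S(t_0)u_0-S(t_0)0|\le e^{\lambda t_0}P_{t_0}|u_0|$. So for $t\ge t_0$ the exponential attractor in $L^\infty$ also attracts bounded subsets of $L^2$ in the metric of $L^\infty$, as in \cite[Theorem 4.7]{GW}. The example $f(y)=y$ shows that such a $t_0$ is necessary for this conclusion.
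\end{remark}

\subsection{Lower bounds and non-existence}
In the next two propositions $f=f_\lambda$.

\begin{proposition}\label{lower}
A compact subset of $L^2$ which attracts all bounded subsets of $L^\infty$ has fractal dimension at least $\cN(\lambda)-1$. If $\lambda\ge\Lambda_2$, there is no exponential attractor in $L^2$.
\end{proposition}

\begin{proof}
Let $\eps\ge0$, and let $n$ be an integer with $2\le n\le\cN(\lambda+\eps)$. Choose an $n$-dimensional $Y\subset W$ such that $\fb(w)<(\lambda+\eps)\|w\|_2^2$ for $w\in Y\setminus\{0\}$. For $w\in Y$, the function $v=e^{\eps t}S(t)w$ solves $v'+Av-(\lambda+\eps)v+e^{-2\eps t}v^3=0$. Hence
\[
\tfrac12\fb(v)-\tfrac12(\lambda+\eps)\|v\|_2^2+\tfrac14e^{-2\eps t}\|v\|_4^4
\]
is nonincreasing in $t$. On a small sphere $Z$ about $0$ in $Y$, its initial value is at most a negative constant. Thus $\|S(t)w\|_2\ge ce^{-\eps t}$ for $w\in Z$. The map $S(t)$ is odd, so Lemma \ref{borsuk} applies: if $M$ balls of radius $\delta$ cover $S(t)Z$, then
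\begin{equation}\label{odd}
e^{-\eps t}\le C\delta M^{1/(n-1)}\sqrt{\log2M},
\end{equation}
with $C$ independent of $t$, $\delta$ and $M$.

Suppose that a compact attracting set has dimension less than $D$. Take $\eps=0$. For small $\delta$ and then large $t$, we can take $M\le C\delta^{-D}$, and \eqref{odd} forces $D\ge n-1$.

Now let $\lambda\ge\Lambda_2$, and suppose that there is an exponential attractor with rate $\beta$ and dimension less than $D$. Take $\eps=\beta/2$. Since $\cN(\lambda+\eps)=\infty$, we may choose $n>2D+1$. With $\delta=Ce^{-\beta t}$ and $M\le Ce^{D\beta t}$, inequality \eqref{odd} fails for large $t$.
\end{proof}

\begin{proposition}\label{noinfty}
If $\lambda\ge\Lambda_\infty$, no compact subset of $L^\infty$ attracts $B_1^\infty$ exponentially.
\end{proposition}

\begin{proof}
Let $\eps,t>0$ and $\omega=\lambda-\Lambda_\infty+\eps$. Choose sets $E_j$ with $|E_j|\to0$ and $\|P_t1_{E_j}\|_\infty\to a(t)$. The function $u_j(\tau)=S(\tau)(e^{-\omega t}1_{E_j})$ solves the linear equation with $c=u_j^2-\lambda$. By \eqref{compare} and Lemma \ref{ess}(b),
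\[
\limsup_j\|u_j(\tau)\|_\infty\le e^{-\omega t+\lambda\tau}a(\tau)\le C_\eps e^{-\omega(t-\tau)} .
\]
These norms are at most $e^{\lambda t}$ on $[0,t]$, so Fatou's lemma bounds $\limsup_j\int_0^t\|u_j\|_\infty^2d\tau$ independently of $t$. The lower estimate in \eqref{compare} now gives
\[
\liminf_j\|u_j(t)\|_\infty\ge c_\eps e^{(\lambda-\omega)t}a(t)\ge c_\eps e^{-\eps t}.
\]
Since $u_j(t)\to0$ in $L^2$, \eqref{chi} yields $\chi(S(t)B_1^\infty)\ge\frac12c_\eps e^{-\eps t}$. Exponential attraction by a compact set would give $\chi(S(t)B_1^\infty)\le Ce^{-\beta t}$, which contradicts this for $\eps<\beta$.
\end{proof}

\begin{proof}[Proof of Theorem (A)]
Theorem \ref{exist} shows that (i) implies (ii), and (iii) is a special case of (ii). Propositions \ref{lower} and \ref{noinfty} show that (iii) implies (i). For the upper bound in \eqref{twosided}, take $\beta=\lambda$ and $\eps=1$ in \eqref{trace}, and note that $\Sigma\le2\lambda\cN(2\lambda)$. The lower bound is Proposition \ref{lower}, since the dimension in $L^\infty$ is at least that in $L^2$. The last assertion is Remark \ref{recover}(a).
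\end{proof}

\section{Dimension estimates on arbitrary domains}\label{dimension}

\subsection{A refinement of Maz'ya's inequality}
In this subsection we assume only that $\int u^2d\sigma\le\fa(u)$ on $W$. Constants depend only on $N$, and $p=2\theta\in[1,2)$.

Let $u\in W$, $t>0$ and $E_t=\{x\in\Omega:u(x)>t\}$. Because $u$ is continuous on $\overline\Omega$, the set $\partial^eE_t\cap\partial\Omega$ lies in $\{u\ge t\}$, and its part in $\Omega^{(1)}$ lies in $\{u=t\}$. Moreover $\sigma(\{u\ge t\})<\infty$, and $\sigma(\{u=t\})=0$ for all but countably many $t>0$. By Federer's criterion and the coarea formula, for almost every $t>0$,
\begin{equation}\label{levels}
P(E_t)\le P(E_t;\Omega)+\sigma(\{u\ge t\})<\infty,\qquad P(E_t;\partial\Omega\cap\Omega^{(1)})=0 .
\end{equation}

Call a finite-dimensional $Y\subset W$ \emph{regular} if its elements vanish on $\Omega\setminus G$ for some $G\subset\Omega$ of finite perimeter. Every finite-dimensional subspace of $W$ is a limit of regular ones. Indeed, replace a basis $(u_j)$ by $\operatorname{sgn}(u_j)(|u_j|-\eps)_+$. These functions converge to $u_j$ in $L^2$ and in $\fa^{1/2}$ by dominated convergence, and $G=\Omega\cap\bigcup_j\{|u_j|>\eps\}$ has finite perimeter for almost every $\eps$.

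\begin{lemma}\label{refined}
Let $Y$ be regular. There are linear maps $\sT:Y\to\ell^p$ and $\sR:Y\to L^2$ such that $\|u\|_2^2=\|\sT u\|_{\ell^2}^2+\|\sR u\|_2^2$ and the following hold.
\begin{enumerate}
\item[(a)] For $u\in Y$,
\[
\|\sT u\|_{\ell^p}^p\le C\Big(|\Omega|^{1/N}\|u\|_2^{p-1}\|\nabla u\|_2+\int_{\partial\Omega}|u|^pd\sigma\Big).
\]
\item[(b)] For every $\lambda>0$, we have $\lambda\|\sR u\|_2^2\le\|\nabla u\|_2^2$ on a subspace of $Y$ of codimension at most $C|\Omega|\lambda^{N/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{partition} to $G$. Let $u_i$ be the mean of $u$ over $G_i$. Put $\sT u=(|G_i|^{1/2}u_i)_i$ and $\sR u=u-\sum_iu_i1_{G_i}$.

(a) Let $z=|u|^p\in W$. By Minkowski's inequality, \eqref{packing} and \eqref{levels},
\[
\|\sT u\|_{\ell^p}^p\le\sum_i\|z\|_{L^{1/\theta}(G_i)}\le\int_0^\infty\sum_i|G_i\cap\{z>t\}|^\theta dt\le C\Big(\|\nabla z\|_1+\int_{\partial\Omega}z\,d\sigma\Big).
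\]
H\"older's inequality gives $\|\nabla z\|_1\le p|\Omega|^{1/N}\|u\|_2^{p-1}\|\nabla u\|_2$.

(b) In this part all norms are taken over $G_i$, and $r_i=|G_i|^{1/N}$. For $z\in W$, apply \eqref{relative} to $\{z>t\}$ if $t>0$ and to $\{z<t\}$ if $t<0$. Since $G_i^{(1)}\subset\Omega^{(1)}$, \eqref{levels} shows that only the perimeter inside $\Omega$ contributes. If $\overline z$ is a median of $z$ on $G_i$, Minkowski's inequality and the coarea formula give
\begin{equation}\label{median}
\|z-\overline z\|_{1/\theta}\le C\|\nabla z\|_1 .
\end{equation}
This extends to $z\in W+\R$. Let $u\in W+\R$. Taking $z=|u-\overline u|(u-\overline u)$, we obtain
\begin{equation}\label{poincare}
\|u-u_i\|_2\le\|u-\overline u\|_2\le Cr_i\|\nabla u\|_2 .
\end{equation}
Taking $z=u^2$, we obtain $\|u\|_{2/\theta}^2\le C\|u\|_2\,\mathfrak e(u)^{1/2}$, where $\mathfrak e(u)=\|\nabla u\|_2^2+r_i^{-2}\|u\|_2^2$. Together with $\|u\|_2^{N+1}\le\|u\|_1\|u\|_{2/\theta}^N$, this gives Nash's inequality
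\[
\|u\|_2^{2+4/N}\le C\,\mathfrak e(u)\|u\|_1^{4/N}.
\]
The relaxation of $\mathfrak e$ in $L^2(G_i)$ is a Dirichlet form satisfying the same inequality. Its heat kernel is therefore bounded by $Ct^{-N/2}$ \cite[Theorem 2.4.6]{Da}. Taking the trace, we see that it has at most $C|G_i|\zeta^{N/2}$ eigenvalues below any $\zeta>0$.

Consider the quadratic form $\|\nabla u\|_2^2-\lambda\|u-u_i\|_2^2$ on $Y$. If it is negative at $u$, then $r_i^{-2}\le C\lambda$ by \eqref{poincare}, and so $\mathfrak e(u-u_i)<C\lambda\|u-u_i\|_2^2$. Its negative index is thus at most $C|G_i|\lambda^{N/2}$, and it is nonnegative on a subspace of that codimension. Intersecting these subspaces and summing over $i$ proves (b).
\end{proof}

We shall use the theorem of Bennett and Carl \cite{B,C} (see also \cite[Chapter 10]{DJT}): for $1\le p<2$ and $1/r=1/p-1/2$, the inclusion $\ell^p\to\ell^2$ is absolutely $(r,2)$-summing. For our $p$ we have $r=pN=2N-2$. Consequently, if $H$ is a finite-dimensional Hilbert space and $\sT:H\to\ell^p$ is linear, the singular values of $\sT:H\to\ell^2$ satisfy
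\begin{equation}\label{BC}
\sum_js_j(\sT)^{2N-2}\le C\|\sT\|_{H\to\ell^p}^{2N-2}.
\end{equation}

\begin{proposition}\label{count}
Let $b:\partial\Omega\to(0,\infty]$ be a Borel function with $J=\int b^{1-N}d\sigma<\infty$. Suppose that $\int bu^2d\sigma\le\fa(u)$ on a subspace of $W$ of codimension at most $m$, where $0\cdot\infty=0$. Then
\begin{gather}
\cN(\lambda)\le m+C\big(|\Omega|\lambda^{N/2}+J\lambda^{N-1}\big),\qquad\lambda>0,\label{weak}\\
\sum_{j\ge1}\Big(\lambda_{2m+2j}^{-1/2}-C\big(|\Omega|/j\big)^{1/N}\Big)_+^{2N-2}\le C\big(|\Omega|\lambda_{m+1}^{1-N/2}+J\big).\label{strong}
\end{gather}
\end{proposition}

\begin{proof}
Let $W_0$ be the given subspace. On $W_0$, H\"older's inequality gives $\int|u|^pd\sigma\le\fa(u)^\theta J^{1/N}$. So, for regular $Y$, Lemma \ref{refined}(a) yields
\begin{equation}\label{Tbound}
\|\sT u\|_{\ell^p}^{2N-2}\le C\big(|\Omega|\,\|u\|_2^{N-2}\fa(u)^{N/2}+J\fa(u)^{N-1}\big),\qquad u\in Y\cap W_0 .
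\end{equation}

Let $n\le\cN(\lambda)$ be finite, and choose a regular $Y$ of dimension $n$ on which $\fa\le\lambda\|\cdot\|_2^2$. By Lemma \ref{refined}(b), there is $H\subset Y\cap W_0$, of codimension at most $m+C|\Omega|\lambda^{N/2}$ in $Y$, on which $\|\sR u\|_2^2\le\frac12\|u\|_2^2$. Give $H$ the $L^2$ norm. All singular values of $\sT|_H$ are at least $2^{-1/2}$, so \eqref{BC} and \eqref{Tbound} give $\dim H\le C(|\Omega|\lambda^{N/2}+J\lambda^{N-1})$. This proves \eqref{weak}, and shows that the spectrum is discrete.

Next fix $n$. Choose a regular $Y$ of dimension $2m+2n$ whose min-max values $\lambda_j'\ge\lambda_j$ are arbitrarily close to the $\lambda_j$. Let $H$ consist of the elements of $Y\cap W_0$ orthogonal to the first $m$ eigenvectors of $\fa$ on $Y$, and give $H$ the norm $\fa^{1/2}$. On $H$ we have $\|u\|_2^2\le\fa(u)/\lambda_{m+1}$, so
\[
\sum_js_j(\sT|_H)^{2N-2}\le C\big(|\Omega|\lambda_{m+1}^{1-N/2}+J\big).
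\]
Lemma \ref{refined}(b) gives $s_j(\sR|_H)\le C(|\Omega|/j)^{1/N}$. Since $H$ has codimension at most $2m$ in $Y$, for $j\le n$ we have
\[
(\lambda'_{2m+2j})^{-1/2}\le s_{2j-1}(H\hookrightarrow L^2)\le s_j(\sT|_H)+s_j(\sR|_H).
\]
Letting $\lambda_j'\to\lambda_j$ and then $n\to\infty$ proves \eqref{strong}.
\end{proof}

\subsection{The effect of the nonlocal term}

\begin{proof}[Proof of Theorem (B), parts (a) and (b)]
Let $\mu=\sigma$. Then \eqref{sob} holds, so $\Lambda_2=\Lambda_\infty=\infty$ by Lemma \ref{ess}(c). Constants may now depend on $N$, $s$ and $\diam\Omega$. Since $\cN$ and $\Psi$ are nondecreasing and $\Psi(2\lambda)\le C\Psi(\lambda)$, all of (b) follows from
\begin{equation}\label{goal}
\int_1^\infty\frac{\cN(\lambda)}{\Psi(\lambda)}\,\frac{d\lambda}\lambda\le C .
\end{equation}
The lower bound in (a) follows from \eqref{twosided}, the inclusion $C_c^\infty(\Omega)\subset W$ and Weyl's law for the Dirichlet Laplacian.

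Let $\nu=\sigma|_\Gamma$. Suppose first that $\nu$ is infinite. For $u\in W$ and $\eps>0$, the set $\{|u|\le\eps\}$ has infinite $\nu$-measure. The kernel is bounded below, so $\fa(u)<\infty$ forces $\nu(\{|u|>2\eps\})=0$. We may then take $b=\infty$ and $m=0$ in \eqref{weak}. This gives $\cN(\lambda)\le C(N)|\Omega|\lambda^{N/2}$, which implies the remaining claims. From now on $\nu$ is finite.

\emph{Step 1} (An effective Robin coefficient). Let $Q_0\supset\overline\Omega$ be a half-open cube of side $2\diam\Omega$. For a dyadic subcube $Q$ of generation $k\ge0$, put
\[
\delta_Q=2^{k(N-1+2s)}\nu(Q).
\]
The sum of $2^{k(N-1+2s)}$ over the dyadic cubes containing both $x$ and $y$ is at most $C|x-y|^{-(N-1+2s)}$. If $\int_Qu\,d\nu=0$, then
\[
\int_Q\int_Q|u(x)-u(y)|^2d\nu_x\,d\nu_y=2\nu(Q)\int_Qu^2d\nu .
\]
Given a finite family $\cF$ of dyadic cubes, impose this constraint for each $Q\in\cF$. Then $\fa(u)\ge c\int b_\cF u^2d\nu$, where $b_\cF=1+\sum_{Q\in\cF}\delta_Q1_Q$. So Proposition \ref{count} applies with $b=cb_\cF$ on $\Gamma$ and $b=\infty$ elsewhere, and
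\begin{equation}\label{effective}
m=\#\cF,\qquad J\le C\int b_\cF^{1-N}d\nu .
\end{equation}

\emph{Step 2} (The cases $N=2$ and $s<1/2$). For $\cF=\{Q_0\}$ we get $m=1$ and
\[
J\le C\nu(Q_0)(1+\nu(Q_0))^{1-N}\le C .
\]
If $N=2$, then \eqref{weak} gives $\cN(\lambda)\le C(1+\lambda)$. Keeping the terms $n\le j<2n$ of the convergent series \eqref{strong}, we find
\[
n\big(\lambda_{4n}^{-1/2}-C_0(|\Omega|/n)^{1/2}\big)_+^2\to0
\]
with an absolute constant $C_0$. Hence $\limsup\cN(\lambda)/\lambda\le4C_0^2|\Omega|$, and (a) is proved.

Let $N\ge3$ from now on. Then $\sum_jj^{-2\theta}<\infty$, so \eqref{strong} and \eqref{first} give, for every $s$,
\begin{equation}\label{schatten}
\sum_n\lambda_n^{1-N}\le C .
\end{equation}
The left side of \eqref{goal} is at most $C\sum_n1/\Psi(\max\{1,\lambda_n\})$. This proves \eqref{goal} for $s<1/2$.

\emph{Step 3} (The case $s=1/2$). Let $\cF_k$ consist of all cubes of generation at most $k$. Write $b_k=b_{\cF_k}$, $b_{-1}=1$ and $m_k=\#\cF_k$, so that $2^{Nk}\le m_k\le2^{Nk+1}$. Here $\delta_Q=\nu(Q)|Q_0|/|Q|$, and $b_k$ is constant on cubes of generation $k$. Therefore
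\[
\sum_{k\ge0}\int b_k^{1-N}d\nu=\frac1{|Q_0|}\int_{Q_0}\sum_{k\ge0}\frac{b_k-b_{k-1}}{b_k^{N-1}}\,dx\le\int_1^\infty t^{1-N}dt\le1 .
\]
The terms $j\ge m_k$ in \eqref{strong} give
\[
\sum_{n\ge4m_k}\lambda_n^{1-N}\le C\Big(m_k^{2/N-1}+\lambda_{m_k}^{1-N/2}+\int b_k^{1-N}d\nu\Big).
\]
By \eqref{schatten}, $\lambda_n\ge cn^{1/(N-1)}$, so the right side is summable in $k$. Summing, we obtain $\sum_n\lambda_n^{1-N}\log(1+n)\le C$. It follows that $\sum_n\lambda_n^{1-N}\log(1+\lambda_n)\le C$: the terms with $\lambda_n\le n^2$ are controlled by the previous sum, and each other term is at most $n^{-2}$. This proves \eqref{goal}.

\emph{Step 4} (The case $s>1/2$). Let $\alpha=N/(N-1+2s)<1$, so that $\Psi(\lambda)=\lambda^{\alpha(N-1)}$ and $\alpha(N-1)>N/2$. For $i\ge0$, put $h_i=2^i(1+\nu(Q_0))$, and let $\mathcal S_i$ be the family of maximal dyadic cubes with $\delta_Q>h_i$. These cubes are disjoint and differ from $Q_0$. By maximality they satisfy $\delta_Q\le2^{N+1}h_i$. They cover $\nu$-almost every point, because for every $k$ the uncovered set has measure at most $2^{Nk}h_i2^{-k(N-1+2s)}$.

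For $Q\in\mathcal S_i$ let $t_{i,Q}=h_i^{1-N}\nu(Q)$. Since $\nu(Q)^\alpha=\delta_Q^\alpha|Q|/|Q_0|$,
\begin{equation}\label{stopping}
\sum_i\sum_{Q\in\mathcal S_i}t_{i,Q}^\alpha\le C\sum_ih_i^{-\alpha(N-2)}\le C .
\end{equation}
Given $\lambda$, let $\cF$ consist of $Q_0$ and of all $Q\in\mathcal S_i$, $i\ge0$, with $\lambda^{N-1}t_{i,Q}>1$. This family is finite by \eqref{stopping}. For $\nu$-almost every $x$, there is a first $i$ such that the cube $Q\in\mathcal S_i$ containing $x$ has $\lambda^{N-1}t_{i,Q}\le1$. Then $b_\cF(x)\ge h_i/2$. Indeed, if $i=0$ we use $Q_0\in\cF$, and otherwise the cube of $\mathcal S_{i-1}$ containing $x$ belongs to $\cF$. By \eqref{weak} and \eqref{effective},
\[
\cN(\lambda)\le1+C\lambda^{N/2}+C\sum_i\sum_{Q\in\mathcal S_i}\min\{1,\lambda^{N-1}t_{i,Q}\}.
\]
Finally, $\int_0^\infty\min\{1,\lambda^{N-1}t\}\lambda^{-\alpha(N-1)-1}d\lambda=Ct^\alpha$. So \eqref{goal} follows from \eqref{stopping}.
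\end{proof}

\subsection{Domains with large attractors}

\begin{proposition}\label{example}
Let $N\ge3$ and $\mu=\sigma$. There are $C_0\ge1$ and $k_*$, depending only on $N$ and $s$, with the following property. If $k_0\ge k_*$ and the integers $M_k\ge1$ satisfy $\sum_{k\ge k_0}M_k/\Psi(2^k)\le1$, then some bounded domain satisfying $\sigma(\partial\Omega)<\infty$ and {\rm(H$_\mu$)} has
\[
\cN(C_02^k)\ge M_k\quad\text{for all }k\ge k_0 .
\]
\end{proposition}

\begin{proof}
The domain will consist of $M_k$ balls of radius $2^{-k}$ for each $k$, joined by thin tubes. Unless indicated otherwise, constants depend only on $N$ and $s$.

\emph{Step 1} (Placing the balls). Put $\ell_k=\Psi(2^k)^{-1/N}$ and $g_k=1/(k(k+1))$. Then $2^{-k}=o(\ell_k)$ and $\ell_k=o(g_k)$. With a large constant $C_1$, define
\[
R_k=C_1\Big(\sum_{j\ge k}M_j\ell_j^N\Big)^{1/N}+\frac5k,\qquad H_k=\{x:x_1>0,\ R_{k+1}+g_k<|x|<R_k-g_k\}.
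\]
We have $R_k\to0$, $R_k-R_{k+1}\ge5g_k$ and $R_k^N-R_{k+1}^N\ge C_1^NM_k\ell_k^N$. The set
\[
\{x:x_1>|x|/2,\ R_{k+1}+2g_k<|x|<R_k-2g_k\}
\]
has measure at least $c(R_k^N-R_{k+1}^N)$. If $k_*$ is large, every lattice cube of side $\ell_k$ which meets it lies in $H_k$. So, for a suitable $C_1$, we can choose $M_k$ disjoint cubes of side $\ell_k$ in $H_k$.

List all their centers as $\xi_1,\xi_2,\dots$, in order of increasing $k$. If $\xi_n\in H_k$, put $r_n=2^{-k}$ and $B_n=B(\xi_n,r_n)$. For large $k_*$, the ball $4B_n$ lies in its cube. We claim that
\begin{equation}\label{potential}
\sum_{j\ne n}r_j^{N-1}|\xi_n-\xi_j|^{-(N-1+2s)}\le C\quad\text{for all }n .
\end{equation}
Let $\vartheta_k=2^{-k(N-1)}\ell_k^{-N}$. In the cases $s<1/2$, $s=1/2$ and $s>1/2$, this equals $1$, $1/\log(1+2^k)$ and $\ell_k^{2s-1}$, respectively. If $\xi_j\in H_k$, the $j$th term of \eqref{potential} is at most $C\vartheta_k\int|\xi_n-y|^{-(N-1+2s)}dy$, the integral being taken over the cube of $\xi_j$. The cubes in the same set $H_k$ as $\xi_n$ thus contribute at most
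\[
C\vartheta_k\int_{\ell_k/2}^Ct^{-2s}dt\le C .
\]
If $y\in H_k$ and $\xi_n\notin H_k$, then $|\xi_n-y|\ge g_k$. Hence $\vartheta_k\le C|\xi_n-y|^\eta$, where $\eta=0,\frac12,1$ in the three cases. Since $\eta>2s-1$, all the other cubes together contribute at most $C\int_0^Ct^{\eta-2s}dt\le C$. This proves \eqref{potential}.

\emph{Step 2} (Joining the balls). Let $Z_m$ be the open $\eps_m$-neighborhood of the segment $[\xi_m,\xi_{m+1}]$. The segments avoid the origin and shrink to it. We take $\eps_m$ less than half the distance from the segment to the origin. Then $\Omega=\bigcup_nB_n\cup\bigcup_mZ_m$ is a bounded domain, and
\[
\partial\Omega\subset\{0\}\cup\bigcup_n\partial B_n\cup\bigcup_m\partial Z_m .
\]
Let $\nu_m$ be the sum of the surface measures of all the $\partial B_n$ and of $\partial Z_1,\dots,\partial Z_m$. It is finite, because $\sum_kM_k2^{-k(N-1)}<\infty$. Define
\begin{gather*}
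\phi_n(x)=\min\{1,(2-|x-\xi_n|/r_n)_+\},\\
e_m(n)=\sum_{i\le m}\int_{Z_i}|\nabla\phi_n|^2dx+\int\phi_n^2d\nu_m+\iint\frac{|\phi_n(x)-\phi_n(y)|^2}{|x-y|^{N-1+2s}}\,d\nu_m\,d\nu_m .
\end{gather*}
By \eqref{potential}, $e_0(n)\le Cr_n^{N-1}$. Since $N\ge3$, the area $A_m=\cH^{N-1}(\partial Z_m)$ tends to zero with $\eps_m$. We choose $\eps_m$ inductively so that $A_m\le2^{-m}$ and
\begin{equation}\label{increment}
e_m(n)-e_{m-1}(n)\le2^{-m}r_n^{N-1}\quad\text{for all }n .
\end{equation}
Let us check that this is possible. All but finitely many of the balls $2B_n$ are at distance at least $d_m>0$ from $Z_m$, with $d_m$ and the exceptional set independent of $\eps_m$. For these $n$, the left side of \eqref{increment} is at most $2d_m^{-(N-1+2s)}A_me_{m-1}(n)$, and $e_{m-1}(n)\le Cr_n^{N-1}$ by induction. For the remaining $n$ it is at most
\[
r_n^{-2}|Z_m|+A_m\Big(1+2r_n^{-2}\sup_{x\in\partial Z_m}\int|x-y|^{3-N-2s}d\nu_m(y)\Big).
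\]
Near $Z_m$, the finite measure $\nu_m$ is a sum of the surface measures of a fixed number of convex sets. So $\nu_m(B(x,t))\le C_mt^{N-1}$ for $x\in\partial Z_m$ and $t>0$, uniformly in $\eps_m$. As $s<1$, the supremum stays bounded when $\eps_m\to0$. Thus \eqref{increment} holds for small $\eps_m$.

\emph{Step 3} (Conclusion). We now have $\sigma(\partial\Omega)<\infty$ and $\fa(\phi_n)\le\lim_me_m(n)\le Cr_n^{N-1}$. The $\phi_n$ have disjoint supports, so for given $x,y$ at most two of the differences $\phi_n(x)-\phi_n(y)$ are nonzero. Hence $\fa(\sum a_n\phi_n)\le2\sum a_n^2\fa(\phi_n)$. Since $\|\phi_n\|_2^2\ge cr_n^N$, the Rayleigh quotient is less than $C_02^k$ on the span of the $M_k$ functions with $\xi_n\in H_k$. This gives the bound on $\cN$.

Finally, $\partial\Omega\setminus\{0\}$ is covered by the boundaries of countably many convex subdomains of $\Omega$. The trace theorem on each of them shows that $\fa$ is closable. As $0<\sigma(\partial\Omega)<\infty$, condition (H$_\mu$) holds.
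\end{proof}

\begin{proof}[Proof of Theorem (B), part (c)]
Necessity follows from (b), because $\dim_F\cG_\lambda\le\mathcal D(\lambda)$. Conversely, assume \eqref{test} and put $M_k=\lceil\Phi(C_02^{k+1})\rceil+1$. Then $\sum_kM_k/\Psi(2^k)<\infty$, so Proposition \ref{example} applies for large $k_0$. If $k\ge k_0$ and $C_02^k\le\lambda\le C_02^{k+1}$, then \eqref{twosided} gives $\dim_F\cG_\lambda\ge M_k-1\ge\Phi(\lambda)$.
\end{proof}

\subsection{Other boundary measures}

\begin{corollary}\label{hausdorff}
\begin{enumerate}
\item[(a)] Suppose that $\Omega$ is a $W^{1,2}$-extension domain, or that $\Omega$ is arbitrary and $\mu=\cH^d|_{\partial\Omega}$ with $d<N-1$. Then $\Lambda_2=\Lambda_\infty=\infty$, and $c\lambda^{N/2}\le\dim_F\cG_\lambda\le\mathcal D(\lambda)\le C\lambda^{N/2}$ for large $\lambda$.
\item[(b)] If $N-1<d<N$, there is a bounded domain on which $\mu=\cH^d|_{\partial\Omega}$ is finite and satisfies {\rm(H$_\mu$)}, but every compact attracting set for $f_\lambda$ has infinite fractal dimension, for every $\lambda>0$.
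\end{enumerate}
\end{corollary}

\begin{proof}
(a) As before, comparison with the Dirichlet Laplacian gives $\cN(\lambda)\ge c\lambda^{N/2}$ for large $\lambda$. By Theorem (A), it remains to check \eqref{sob} and the reverse bound. On an extension domain \eqref{sob} holds. Extend $u$ linearly to a cube, and require orthogonality to the first $n$ Neumann eigenfunctions of the cube. Then $\|u\|_2^2\le Cn^{-2/N}(\fa(u)+\|u\|_2^2)$, which gives the bound. If $d<N-1$, each set $\{|u|>\eps\}\cap\partial\Omega$ with $u\in W$ has finite $\cH^d$-measure, so it is $\sigma$-null. Hence \eqref{sob} holds by Maz'ya's inequality, and \eqref{weak} applies with $b=\infty$ and $m=0$.

(b) Let $B_n$ be collinear balls shrinking to a point, with the balls $2B_n$ disjoint. Join consecutive balls by tubes to form a domain $\Omega_0$. Take the tubes so thin that $\|\nabla\phi_n\|_2/\|\phi_n\|_2\to0$, with $\phi_n$ defined as above. Let $F\subset B_1$ be a product of $N$ equal self-similar Cantor sets of dimension $d/N$, and put $\Omega=\Omega_0\setminus F$. Then $\mu=\cH^d|_F$ is finite and nonzero.

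Almost every line parallel to a coordinate axis misses $F$, so $W^{1,2}(\Omega)=W^{1,2}(\Omega_0)$. Since $F$ is a $d$-set with $d>N-2$, the trace $W^{1,2}(B_1)\to L^2(F,\mu)$ is bounded \cite{JW}. Thus $\fa$ is closable and (H$_\mu$) holds. The functions $\phi_n$, $n\ge2$, vanish on $F$ and have disjoint supports. Therefore $\cN(\lambda)=\infty$ for every $\lambda>0$, and Proposition \ref{lower} applies.
\end{proof}

\section{Summary}\label{summary}

We have shown that the existence of exponential attractors for \eqref{eq}--\eqref{ic} is decided by one number, the essential spectral bound of the diffusion in the phase space. The borderline value belongs to the non-existence side. When this bound is infinite, \eqref{twosided} reduces the dimension of the attractors to the counting of eigenvalues.

For the surface measure, a rough boundary does not change the order of the dimension in the plane. For $N\ge3$ it can, because small pockets trap additional unstable modes. The fractional diffusion on the boundary limits how densely such pockets can be packed, and \eqref{test} expresses that limit exactly. Our estimates are sharp in their dependence on $\lambda$; we have not determined the best numerical constants.

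\section{Appendix}

The following quantitative form of the Borsuk--Ulam theorem was used in Proposition \ref{lower}. Its proof uses random projections as in \cite{JL}.

\begin{lemma}\label{borsuk}
Let $n\ge2$, and let $K$ be the image of $\mathbb S^{n-1}$ under an odd continuous map into a real Hilbert space. Suppose that $\|z\|\ge\rho>0$ on $K$ and that $M$ balls of radius $\delta$ cover $K$. Then
\[
\rho\le C(n)\,\delta M^{1/(n-1)}\sqrt{\log2M}.
\]
\end{lemma}

\begin{proof}
After doubling the radius, we may assume that the centers $z_1,\dots,z_M$ lie in $K$. Let $Z=\{\pm z_i\}$, and let $g_1,\dots,g_{n-1}$ be independent standard Gaussian linear functionals on the span of $Z$. Put $L=C(n)\sqrt{\log2M}$ and $\eta=(3M)^{-1/(n-1)}$.

The probability that some $g_l$ fails to be $L$-Lipschitz on $Z$ is at most $8nM^2e^{-L^2/2}$, which is at most $1/3$ for a suitable $C(n)$. The probability that $\max_l|g_l(z_i)|\le\eta\rho$ for some $i$ is at most $M\eta^{n-1}=1/3$. Fix a realization for which neither event occurs.

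Extend each $g_l|_Z$ to an $L$-Lipschitz function on the whole space, and let $\widetilde g_l$ be the odd part of the extension. It is $L$-Lipschitz and equals $g_l$ on $Z$. By the Borsuk--Ulam theorem, the $n-1$ functions $\widetilde g_l$ have a common zero $z\in K$. Choosing $i$ with $\|z-z_i\|\le2\delta$, we obtain $\eta\rho<2\delta L$.
\end{proof}

\end{document}
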